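\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\SS{\mathbb{S}}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\Sym{Sym}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\newcommand{\vect}{\mathfrak{X}}

\begin{document}

\title[Finite dimensional dynamics in the Euler equation]{Finite dimensional dynamics in the incompressible Euler equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torres de Lizaur showed that every smooth vector field on a closed manifold can be realized, after an arbitrarily small perturbation, as the restriction of the Euler equation on some compact Riemannian manifold to a finite dimensional invariant manifold. We give a short, self-contained proof. It uses neither normally hyperbolic invariant manifolds nor Tao's embedding theorem for quadratic ODEs.

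The metric and the solutions are read off from the addition formulas for sine and cosine. As a by-product, the fluid domain can always be taken to be a torus, and the pressure to be constant.
\end{abstract}

\maketitle

\section{Introduction}

On a closed Riemannian manifold $(M,g)$, the velocity $u_t$ and the pressure $p$ of an ideal fluid obey the \emph{Euler equations}
\begin{equation}\label{euler}
\partial_t u_t+\nabla_{u_t}u_t=-\nabla p\,,\qquad \Div u_t=0\,.
\end{equation}
A smooth solution is determined by its initial velocity \cite{EB}, so \eqref{euler} is a local dynamical system on the space $\vect^\infty(M)$ of smooth divergence-free vector fields. One may ask which finite dimensional flows occur inside it, if we are free to choose $(M,g)$.

Tao \cite{Tao1} proved that every homogeneous quadratic ODE preserving an inner product occurs. Building on this, Torres de Lizaur \cite[Theorem 1.1]{TL} obtained a dense set of flows on every closed manifold. The purpose of this paper is to give a simpler proof of his theorem, which we now state. Throughout, smooth means $C^\infty$, $\TT^d=(\RR/2\pi\ZZ)^d$, and $\phi^t_Y$ is the flow of $Y$.

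\begin{theorem}\label{main}
Let $X$ be a smooth vector field on a closed manifold $N$, and let $\epsilon,m>0$. There exist
\begin{enumerate}
\item a smooth vector field $Y$ on $N$ with $\|X-Y\|_{C^m(N)}\leq\epsilon$,
\item a compact Riemannian manifold $(M,g)$ and a finite dimensional linear subspace $E\subset\vect^\infty(M)$,
\item a smooth embedding $\Theta:N\to E$,
\end{enumerate}
such that $u_t=\Theta(\phi^t_Y(x))$, $t\in\RR$, solves \eqref{euler} for every $x\in N$. Moreover, $M$ can be taken diffeomorphic to a torus, and these solutions have constant pressure.
\end{theorem}

\begin{remark}
The last sentence is not in \cite{TL}, where $M=SO(d)\times\TT^d$. Since $E$ is finite dimensional, all the $C^k$ topologies, $0\leq k\leq\infty$, agree on it, and $\Theta$ is smooth for each of them.
\end{remark}

As in \cite{TL}, the theorem is deduced from a case in which no perturbation is needed.

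\begin{theorem}\label{main2}
Let $V$ be a vector field on $\TT^d$ whose components are trigonometric polynomials. There exist a metric on a torus $M=\TT^d\times\TT^k$, a finite dimensional linear subspace $E\subset\vect^\infty(M)$ and a smooth embedding $\Phi:\TT^d\to E$ such that $u_t=\Phi(\phi^t_V(x))$ solves \eqref{euler} with constant pressure for every $x\in\TT^d$.
\end{theorem}

We outline the two proofs and compare them with the earlier ones. (Comparisons and theorem numbers refer to the arXiv version of \cite{TL}.)

In \cite{TL}, a polynomial vector field is first converted into a quadratic ODE, using Fourier modes or spherical harmonics. That ODE is then embedded by Tao's theorem, whose proof consists of four reductions followed by a construction on the orthogonal group. We prove Theorem \ref{main2} by writing down the answer. The addition formulas give a finite expansion $V(y+z)=\sum_s f_s(z)Z_s(y)$, and we take
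\[
g=\Big|dy-\sum_s Z_s(y)\,d\theta_s\Big|^2+|d\theta|^2,\qquad
\Phi(x)=V(x)\cdot\partial_y+\sum_s f_s(x-y)\,\partial_{\theta_s}\,.
\]
The verification takes a few lines.

To pass to Theorem \ref{main}, \cite{TL} makes $N$ a normally hyperbolic invariant manifold and applies the persistence theorem of Hirsch, Pugh and Shub \cite{HPS}. That theorem gives a perturbed manifold of class $C^r$, for a finite $r$ chosen in advance. Here no invariant manifold has to persist. We place $N$ in a torus once and for all, in such a way that a multiple of the projection onto its tangent spaces is a trigonometric polynomial. Applying this matrix to a truncated Fourier series gives $Y$, which is automatically $C^\infty$.

Apart from basic calculus on manifolds, the whole argument uses only an embedding of $N$ in Euclidean space with a tubular neighbourhood, approximation by polynomials and by Fourier sums, and the contraction and implicit function theorems.

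\begin{remark}
Several of the ideas come from earlier work. The plan of approximating first and then embedding exactly is that of \cite{TL}. The ansatz $u^\flat=\sum_s\rho_s\,d\theta_s$, with transported coefficients $\rho_s$, is due to Tao \cite[Section 5]{Tao1}, and sums of products of fixed and transported functions also appear in \cite{Tao2}. Our metric is a variant of Ma\~n\'e's Lagrangian $\frac12|v-Z|^2$ \cite{Ma}. What is new in Section \ref{s2} is the use of this explicit metric together with the addition formulas, which removes the quadratic ODE from the argument.

The position in which we place $N$ (Proposition \ref{nash}) is a form of Nash's theorem on algebraic models of manifolds \cite{Na}; see also \cite{DL}. We prove it in full, following Nash's idea of approximating both the normal projection and the normal displacement by polynomials. The approximation of smooth sections by algebraic ones is also classical \cite[Chapter 12]{BCR}.
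\end{remark}

\subsection{Applications of Theorems \ref{main} and \ref{main2}}

The consequences of Theorem \ref{main} drawn in \cite{TL}, such as Anosov flows and hyperbolic attractors in the Euler system, now hold on tori. The chaotic example of \cite[Theorem 1.6]{TL}, which has dimension $21$, can be realized on $\TT^9$. The metric is built from the vector field, so we obtain no information about flat tori.

The paper is organized as follows. Section \ref{s2} proves Theorem \ref{main2}. Section \ref{s3} deduces Theorem \ref{main} from it and from Proposition \ref{nash}, which is proved in Section \ref{s4}. Section \ref{s5}, which is not needed for Theorem \ref{main}, treats the example on $\TT^9$ and polynomial vector fields on spheres.

\section{Proof of Theorem \ref{main2}}\label{s2}

We first reduce the Euler equations to a transport equation, and then solve the latter.

\subsection{Step 1}

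Let $Z_1,\dots,Z_k$ be smooth vector fields on a closed Riemannian manifold $(M_0,h)$; for Theorem \ref{main2} this will be a flat torus. Let $\theta_1,\dots,\theta_k$ be the angles on $\TT^k$, and write $\partial_s=\partial/\partial\theta_s$. Define a metric $g$ on $M=M_0\times\TT^k$ by
\begin{equation}\label{metric}
\Big|v+\sum_s c_s\partial_s\Big|_g^2=\Big|v-\sum_s c_sZ_s\Big|_h^2+\sum_s c_s^2\,,\qquad v\in TM_0,\ c\in\RR^k.
\end{equation}
On each tangent space, this is the product metric composed with a shear of determinant one. Hence $g$ is positive definite and has the same volume as the product metric.

\begin{lemma}\label{transport}
Let $\rho_1,\dots,\rho_k$ be smooth time-dependent functions on $M_0$, and put $w=\sum_s\rho_sZ_s$. Suppose that
\[
\Div_h w=0\,,\qquad \partial_t\rho_s+w(\rho_s)=0\quad (s=1,\dots,k)\,.
\]
Then $u=w+\sum_s\rho_s\partial_s$ solves \eqref{euler} on $(M,g)$ with constant pressure.
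\end{lemma}

\begin{proof}
Nothing depends on $\theta$, so $\Div_g u=\Div_h w=0$. The first term on the right of \eqref{metric} vanishes at $u$. Therefore the $1$-form $u^\flat=g(u,\cdot)$ and the length of $u$ are given by
\[
u^\flat=\sum_s\rho_s\,d\theta_s\,,\qquad |u|_g^2=\sum_s\rho_s^2\,.
\]
The Lie derivative of $d\theta_s$ along $u$ is $L_u\,d\theta_s=d\rho_s$, so
\[
L_uu^\flat=\sum_s w(\rho_s)\,d\theta_s+\sum_s\rho_s\,d\rho_s=\sum_s w(\rho_s)\,d\theta_s+\tfrac12\,d|u|_g^2\,.
\]
The standard identity $(\nabla_uu)^\flat=L_uu^\flat-\frac12\,d|u|_g^2$ now gives
\[
(\partial_tu+\nabla_uu)^\flat=\sum_s\big(\partial_t\rho_s+w(\rho_s)\big)\,d\theta_s=0\,.\qedhere
\]
\end{proof}

\subsection{Step 2}

We regard vector fields on $\TT^d$ as maps to $\RR^d$. Choose a finite set $K\subset\ZZ^d$, containing the standard basis, such that the components of $V$ lie in
\[
\mathcal P=\operatorname{span}\{\cos(\kappa\cdot z),\ \sin(\kappa\cdot z):\kappa\in K\}\,.
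\]
Let $f_1,\dots,f_k$ be a basis of $\mathcal P$. By the addition formulas, there are trigonometric polynomials $Z_s:\TT^d\to\RR^d$ with
\begin{equation}\label{addition}
V(y+z)=\sum_s f_s(z)\,Z_s(y)\qquad\text{for all }y,z\in\TT^d.
\end{equation}
Give $M=\TT^d\times\TT^k$, with coordinates $(y,\theta)$, the metric \eqref{metric} defined by these $Z_s$ and the flat metric $h$. For $x\in\TT^d$, consider the vector field on $M$
\[
\Phi(x)=\sum_{j}V^j(x)\,\frac{\partial}{\partial y_j}+\sum_s f_s(x-y)\,\partial_s\,.
\]

Let $x(t)$ be a trajectory of $V$, and set $\rho_s(t,y)=f_s(x(t)-y)$. Taking $z=x(t)-y$ in \eqref{addition}, we get
\[
w=\sum_s\rho_sZ_s=V(x(t))\,.
\]
This does not depend on $y$, so $\Div_h w=0$. Since $\dot x=w$, the chain rule gives $\partial_t\rho_s+w(\rho_s)=0$. By Lemma \ref{transport}, $u_t=\Phi(x(t))$ solves \eqref{euler} with constant pressure.

Finally, let $E$ be the span of the fields $\partial/\partial y_j$ and $f_i(y)\,\partial_s$. They are divergence-free, because the volume is $dy\,d\theta$. By the addition formulas again, $\Phi$ is a smooth map into $E$. Evaluating the $\partial_s$-components at $y=0$ is a linear map $E\to\RR^k$ that sends $\Phi(x)$ to $(f_1(x),\dots,f_k(x))$. The latter is an embedding of $\TT^d$, because $\mathcal P$ contains every $\cos z_j$ and $\sin z_j$. Hence $\Phi$ is an embedding. \qed

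\section{Proof of Theorem \ref{main}}\label{s3}

We use the following statement, which is proved in Section \ref{s4}.

\begin{proposition}\label{nash}
Every closed manifold $N$ has a smooth embedding in some torus $\TT^d$ for which there is a trigonometric polynomial map $F:\TT^d\to\RR^l$ with
\[
\ker d_xF=T_xN\qquad\text{for all }x\in N.
\]
\end{proposition}

Fix such an embedding, and let $n=\dim N$. The symmetric matrix $G(x)=(d_xF)^Td_xF$ has kernel $T_xN$ when $x\in N$. Write
\[
\det(\lambda I-G(x))=\sum_{j=0}^d c_j(x)\lambda^j\,,\qquad \Pi(x)=\sum_{j=n}^d c_j(x)\,G(x)^{j-n}\,.
\]
The entries of $\Pi$ are trigonometric polynomials.

For $x\in N$, let $\lambda_1,\dots,\lambda_{d-n}$ be the nonzero eigenvalues of $G(x)$. The characteristic polynomial is $\lambda^n\prod_i(\lambda-\lambda_i)$, so $\Pi(x)=\prod_i(G(x)-\lambda_iI)$. This matrix vanishes on $(T_xN)^\perp$, and on $T_xN$ it is multiplication by $c_n(x)=\prod_i(-\lambda_i)\neq0$. In other words, $\Pi(x)$ is $c_n(x)$ times the orthogonal projection onto $T_xN$.

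Extend the smooth map $X/c_n:N\to\RR^d$ to a smooth map $W_0:\TT^d\to\RR^d$, so that $\Pi W_0=X$ on $N$. Let $W$ be a partial sum of the Fourier series of $W_0$. Then $V=\Pi W$ is a trigonometric polynomial vector field tangent to $N$, and $Y=V|_N$ is a smooth vector field on $N$ with
\[
X-Y=\Pi\,(W_0-W)\big|_N\,.
\]
The Fourier series of $W_0$ converges with all its derivatives, so we can arrange that $\|X-Y\|_{C^m(N)}\leq\epsilon$. The flow of $Y$ is the restriction of the flow of $V$. Applying Theorem \ref{main2} to $V$ and setting $\Theta=\Phi|_N$ proves Theorem \ref{main}. \qed

\subsection{The dimension of $M$}

In Theorem \ref{main2} we have $\dim M\leq d+2|K|$. This is linear in the number of Fourier modes, whereas the dimension in \cite{TL} is quadratic in it.

In Theorem \ref{main}, $d$ and $\Pi$ depend only on $N$. Truncating $W_0$ at frequency $L$ gives $|K|=O(L^d)$ and an error $O(L^{-j})$ for every $j$. Thus, for fixed $N$, $X$, $m$ and any $\eta>0$, we can take $\dim M=O(\epsilon^{-\eta})$ as $\epsilon\to0$.

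\section{Proof of Proposition \ref{nash}}\label{s4}

We move $N$ slightly, onto the zero set of a map built from polynomials and one matrix square root. Then we treat the square root as a new variable.

\subsection{Step 1}

Embed $N$ in some $\RR^r$, and let $n=\dim N$. Let $\nu_x$ be the normal space at $x\in N$, and $P_x$ the orthogonal projection onto $\nu_x$. Fix $\delta>0$ so small that
\[
U=\{x+z:\ x\in N,\ z\in\nu_x,\ |z|\leq\delta\}
\]
lies in an open tubular neighbourhood of $N$. On that neighbourhood, define the smooth maps
\[
A_0(x+z)=I-2P_x\,,\qquad b_0(x+z)=z\,.
\]
Note that $A_0^2=I$ and $\frac12(I-A_0)b_0=b_0$.

Let $\Sym(r)$ denote the space of symmetric $r\times r$ matrices. By the Weierstrass theorem, there are polynomial maps $A:\RR^r\to\Sym(r)$ and $b:\RR^r\to\RR^r$ as close as we like to $A_0$ and $b_0$ in $C^1(U)$. The positive square root is a smooth function on positive definite matrices, so
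\[
S=\sqrt{A^2}\,,\qquad f=\tfrac12(S-A)\,b
\]
are smooth near $U$, and are $C^1$-close on $U$ to $I$ and $b_0$ respectively. We fix $A$ and $b$ so that, on $U$ and with operator norms,
\begin{equation}\label{close}
|f-b_0|\leq\frac\delta2\,,\qquad \|d(f-b_0)\|\leq\frac12\,,\qquad \|I+A_0-S-A\|\leq1\,.
\end{equation}

Fix $x\in N$. By the first two bounds, the map
\[
z\longmapsto z-P_xf(x+z)=P_x(b_0-f)(x+z)
\]
is a $\frac12$-contraction of the closed $\delta$-ball of $\nu_x$, with values in the closed $\delta/2$-ball. Its unique fixed point $\sigma(x)$ depends smoothly on $x$, by the implicit function theorem. Hence $N_1=\{x+\sigma(x):x\in N\}$ is a smooth submanifold diffeomorphic to $N$. We claim that
\begin{equation}\label{zero}
f(y)=0\quad\text{and}\quad\dim\ker d_yf\leq n\qquad\text{for all }y\in N_1.
\end{equation}

Let $y=x+\sigma(x)$ and $v=f(y)$, and evaluate all matrices at $y$. By construction $P_xv=0$, so $(I+A_0)v=2v$. Since $S$ commutes with $A$ and $S^2=A^2$, we also have $(S+A)v=\frac12(S^2-A^2)b=0$. The third bound in \eqref{close} then gives $2|v|\leq|v|$, so $v=0$. Next, $d_yb_0$ is the identity on $\nu_x$. By the second bound, $d_yf$ is injective on $\nu_x$, which has dimension $r-n$. This proves \eqref{zero}.

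\subsection{Step 2}

On $\RR^r\times\Sym(r)$, consider the polynomial map and the submanifold
\[
F_0(y,T)=\big(T^2-A(y)^2,\ (T-A(y))\,b(y)\big)\,,\qquad N_2=\{(y,S(y)):y\in N_1\}\,.
\]
The submanifold $N_2$ is diffeomorphic to $N$. Along the graph of $S$ we have $F_0=(0,2f)$. Thus $F_0$ vanishes on $N_2$, and $TN_2\subset\ker dF_0$.

Conversely, let $(\xi,H)$ be in the kernel of $dF_0$ at a point $(y,S(y))\in N_2$. The first component says that
\[
S(y)H+HS(y)=d_y(A^2)(\xi)\,.
\]
This equation has only one solution $H$, because $S(y)$ is positive definite. Differentiating $S^2=A^2$ shows that the solution is $H=d_yS(\xi)$. So $(\xi,H)$ is tangent to the graph of $S$, and the second component says that $d_yf(\xi)=0$. By \eqref{zero}, the kernel has dimension at most $n$. Therefore $\ker dF_0=TN_2$ along $N_2$.

It remains to pass to a torus. Identify $\RR^r\times\Sym(r)$ with $\RR^d$, and choose $R$ with $N_2\subset(-R,R)^d$. The map
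\[
\psi:\TT^d\to\RR^d\,,\qquad \psi(x)=R\,(\sin x_1,\dots,\sin x_d)\,,
\]
restricts to a diffeomorphism from $(-\frac\pi2,\frac\pi2)^d$ onto $(-R,R)^d$. The inverse of this diffeomorphism embeds $N_2$ in $\TT^d$, and $F=F_0\circ\psi$ is the required trigonometric polynomial. \qed

\section{Additional comments}\label{s5}

\subsection{ABC flows and chaos on $\TT^9$}

For real parameters $A,B,C$, the ABC flow on $\TT^3$ is $V(x)=V_1(x_1)+V_2(x_2)+V_3(x_3)$, where
\begin{gather*}
V_1(\tau)=B\,(0,\sin\tau,\cos\tau)\,,\qquad V_2(\tau)=C\,(\cos\tau,0,\sin\tau)\,,\\
V_3(\tau)=A\,(\sin\tau,\cos\tau,0)\,.
\end{gather*}
In Section \ref{s2} we can take $K$ to be the standard basis of $\ZZ^3$, so that $k=6$. Since $V_j(\tau+z)=V_j(\tau)\cos z+V_j'(\tau)\sin z$, the metric on $\TT^9$ is
\[
g=\Big|dy-\sum_{j=1}^3\big(V_j(y_j)\,d\theta_j+V_j'(y_j)\,d\theta_{j+3}\big)\Big|^2+|d\theta|^2\,.
\]
For this metric, the Euler system has an invariant $3$-torus on which it is smoothly conjugate to the ABC flow. Theorem 1.6 of \cite{TL} is deduced there from such a conjugacy and the known chaotic behaviour of certain ABC flows, so it holds in dimension $9$.

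\subsection{Polynomial vector fields on spheres}

Theorem 1.3 of \cite{TL} also gives an exact embedding for any polynomial vector field $V$ on $\RR^{n+1}$ tangent to $\SS^n$. This case, which is used in \cite{CMP}, follows from Lemma \ref{transport} with rotations in place of translations.

The polynomial matrix $\Omega(x)=V(x)x^T-xV(x)^T$ is antisymmetric, and $\Omega(x)x=V(x)$ on $\SS^n$. Let $f_1,\dots,f_k$ be the monomials on $\RR^{n+1}$ of degree at most $\max(1,\deg\Omega)$. Take $M_0=SO(n+1)$ with a bi-invariant metric. For $Q\in M_0$, expand
\[
\Omega(Qz)=\sum_s f_s(z)\,\Omega_s(Q)\,,
\]
where the $\Omega_s(Q)$ are antisymmetric and polynomial in $Q$. Put $Z_s(Q)=\Omega_s(Q)Q$.

Given a trajectory $x(t)$ of $V$ on $\SS^n$, set $\rho_s(t,Q)=f_s(Q^Tx(t))$. Then $w(Q)=\Omega(x(t))Q$ is a Killing field at each time, hence divergence-free. Along an integral curve $Q(t)$ of $w$,
\[
\frac{d}{dt}(Q^Tx)=Q^T\Omega(x)^Tx+Q^T\Omega(x)x=0\,,
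\]
so the $\rho_s$ are transported by $w$. By Lemma \ref{transport}, the map
\[
\Phi(x)=\Omega(x)Q+\sum_s f_s(Q^Tx)\,\partial_s
\]
sends trajectories of $V$ to solutions of \eqref{euler} on $SO(n+1)\times\TT^k$. It is polynomial in $x$, so its image spans a finite dimensional subspace of $\vect^\infty(M)$. It is an embedding of $\SS^n$, because the coordinates of $x$ are among the $\partial_s$-components of $\Phi(x)$ at $Q=I$. If $\Omega$ is replaced by a linear map into the antisymmetric matrices, and only the linear monomials are kept, these velocity fields are those of \cite[Sections 5 and 6]{Tao1}.

\begin{thebibliography}{99}\frenchspacing

\bibitem{BCR}
J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}. Springer-Verlag, Berlin 1998

\bibitem{CMP}
R. Cardona, E. Miranda, D. Peralta-Salas, Turing universality of the incompressible Euler equations and a conjecture of Moore, arXiv:2104.04356

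\bibitem{DL}
C. De Lellis, The masterpieces of John Forbes Nash Jr., arXiv:1606.02551

\bibitem{EB}
D.G. Ebin, J.E. Marsden, Groups of diffeomorphisms and the motion of an incompressible fluid. Ann. of Math. 92 (1970) 102--163

\bibitem{HPS}
M.W. Hirsch, C.C. Pugh, M. Shub, \emph{Invariant Manifolds}. Lecture Notes in Mathematics 583, Springer-Verlag, Berlin 1977

\bibitem{Ma}
R. Ma\~n\'e, On the minimizing measures of Lagrangian dynamical systems. Nonlinearity 5 (1992) 623--638

\bibitem{Na}
J. Nash, Real algebraic manifolds. Ann. of Math. 56 (1952) 405--421

\bibitem{Tao1}
T. Tao, On the universality of the incompressible Euler equation on compact manifolds. Discrete Contin. Dyn. Syst. 38 (2018) 1553--1565, arXiv:1707.07807

\bibitem{Tao2}
T. Tao, On the universality of the incompressible Euler equation on compact manifolds, II. Non-rigidity of Euler flows, arXiv:1902.06313

\bibitem{TL}
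F. Torres de Lizaur, Chaos in the incompressible Euler equation on manifolds of high dimension. Invent. Math. 228 (2022) 687--715, arXiv:2104.00647

\end{thebibliography}
\end{document}
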